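# On stable partnerships with complementarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stable partnerships in a finite graph with integer edge capacities, assuming only that the choice functions of the agents are consistent. Neither substitutability nor size monotonicity is required, and the graph need not be bipartite. We show that existence is governed by the *responses* of the agents, that is, by the changes in a choice caused by one additional offered unit.

First, if every response involves at most $\Delta$ units, then a stable solution exists after each quota and each contract balance is adjusted by at most $2\Delta\lceil\log_2(n+1)\rceil$ units, where $n$ is the number of these quotas and balances. The bound does not depend on the capacities or on the sizes of the chosen bundles, and it is optimal up to the logarithmic factor. It follows from a discrete analog of Brouwer's theorem whose error is logarithmic in the dimension.

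Second, if the responses form a totally unimodular matrix, then no adjustment is needed. For families of boolean choice functions with a natural symmetry, total unimodularity is also necessary for guaranteed existence.

## 1 Introduction

Most of the theory that grew out of the paper of Gale and Shapley [14] assumes that agents regard their contracts as substitutes. A two-sided market then always has a stable solution, even when contracts have numerical intensities and preferences are given by choice functions (Alkan and Gale [1]).

In a non-bipartite graph existence can fail, but the failure is well understood. Tan [24] traced it to odd cycles in the roommates problem, and Fleiner [12] did the same for boolean choice functions. Karzanov [18] recently treated integer choice functions obeying substitutability and size monotonicity. He proved that a stable *half-partnership* always exists: the two ends of an edge disagree by one unit along a canonical set of odd cycles, and agree elsewhere. Under these axioms, then, one knows both what causes non-existence and how large the unavoidable error is.

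Much less is known when contracts can be complements, as happens with couples, teams, budgets, staffing ratios or consecutive time slots. Existence has been proved for markets with a continuum of agents by Che, Kim and Kojima [7] and by Jagadeesan and Vocke [17]. For finite markets, Nguyen and Vohra [20] showed that couples can be accommodated by changing each hospital quota by at most two. Their method, Scarf's lemma followed by rounding, was extended in [19]; its error grows with the size of the bundle that one agent can take. Exact existence is known for unimodular hypergraphs with linear orders (Biró and Fleiner [6]). Huang [15] proved it for many-to-one markets in which the differences $C(S)-C(S')$ of the firms' choices, over all nested sets $S'\subset S$, form a totally unimodular matrix.

When prices are freely adjustable, both questions have general answers in terms of *local* changes of demand. Unimodularity of these changes characterizes guaranteed existence of a competitive equilibrium (Danilov, Koshevoy and Murota [9], Baldwin and Klemperer [4]). If the changes are short, a nearly feasible equilibrium exists (Nguyen and Vohra [21]). These results use the polyhedral geometry of demand at given prices, which is not available in a stability problem.

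This paper gives answers of both kinds for markets without prices. We work in the model of [18], keeping only the axiom of consistence. The local change of demand is replaced by the *response* $C(z+\mathbf 1^e)-C(z)$ to one more unit of a contract $e$.

Our main result (Theorem 4.2) says that if all responses have size at most $\Delta$, then a stable solution exists up to an error of $2\Delta\lceil\log_2(n+1)\rceil$ units in each of the $n$ quotas and contract balances. For example, let one side of a two-sided market consist of $n$ agents with linear orders and quotas, and let the other side have arbitrary consistent choice functions with responses of size at most $\Delta$. Then an exactly stable solution exists once each quota is changed by at most this amount. The agents of the second side may take arbitrarily large bundles, and their choice functions are not altered. An error of $\Delta/4$ is sometimes unavoidable.

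Our second result (Theorem 5.1) says that there is no error when the responses are totally unimodular; in fact, a one-sided bound on certain determinants suffices. This contains the existence theorem for the integer size-monotone model of Alkan and Gale, the theorem of [6] on unimodular hypergraphs, and the theorem of [15]. In the model of [18] the relevant determinants exceed 1 only because of odd cycles. Theorem 5.3 gives a converse.

Both results come from a vector field $g:\mathbb Z^n\to\mathbb Z^n$ whose zeros yield stable solutions. Brouwer's theorem provides a fractional zero, but rounding it can cost $n\Delta/2$ in one coordinate. For linear $g$ one could use the theorem of Beck and Fiala [5]. Our $g$ is nonlinear, and we prove a nonlinear counterpart of that theorem with a logarithmic loss (Theorem 4.1). To our knowledge it is new. Unlike the discrete fixed point theorem of [16], it assumes nothing about the directions of neighboring values. Unlike the random rounding used for Lipschitz games [3], it allows one coordinate of $g$ to depend strongly on all the variables.

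The paper is organized as follows. Section 2 gives definitions and examples. Section 3 constructs the field $g$. Section 4 proves the discrete fixed point theorem and the main result. Section 5 treats the unimodular case, and Section 6 contains concluding remarks.

## 2 Definitions and settings

Let $G=(V,E)$ be a finite graph without loops, possibly with parallel edges, and let $b\in\mathbb Z_+^E$ be its *capacities*. Vertices are agents and edges are contracts. For $v\in V$, let $E_v$ be the set of edges at $v$, and let $\mathcal B_v$ be the set of $z\in\mathbb Z_+^{E_v}$ not exceeding $b$.

For a vector $a$ we write $|a|:=\sum_i|a(i)|$ and $\|a\|:=\max_i|a(i)|$. The unit vector of a coordinate $i$ is $\mathbf 1^i$. The middle one of three numbers is denoted by $\mathrm{med}$.

• **Choice functions.** Each $v\in V$ has a *choice function* (CF) $C=C_v:\mathcal B_v\to\mathcal B_v$ with $C(z)\le z$. Our only axiom is *consistence*:

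(CON) if $z\ge z'\ge C(z)$, then $C(z')=C(z)$.

It holds whenever $C(z)$ is the best vector below $z$ in some strict ranking of $\mathcal B_v$. The model of [18] imposes two further axioms on pairs $z\ge z'$: substitutability (SUB), $C(z)\wedge z'\le C(z')$, and size monotonicity (MON), $|C(z)|\ge|C(z')|$.

**Definition 1.** A *response* of $v$ to an edge $e\in E_v$ is a vector
$$d=C_v(z+\mathbf 1^e)-C_v(z),\qquad\text{where } z,\ z+\mathbf 1^e\in\mathcal B_v .$$
Its *size* is $|d|$.

By (CON), if $d\ne0$, then the new unit is taken: $C_v(z+\mathbf 1^e)(e)=z(e)+1$. In particular, $d(e)>0$.

**Example 1.** Given a linear order on $E_v$ and a *quota* $q(v)\in\mathbb Z_+$, let $C_v(z)$ take the units of $z$ in this order until $q(v)$ units are taken or none remain. This CF obeys (SUB) and (MON). For any CF obeying these two axioms, a nonzero response to $e$ is $\mathbf 1^e$ or $\math{\bf 1}^e-\mathbf 1^{e'}$. Indeed, (SUB) gives $d(e)=1$ and $d\le0$ elsewhere, and (MON) makes the sum of the entries nonnegative.

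**Example 2.** A contract among $k$ parties can be represented by a vertex of degree $k$ that takes $\min_e z(e)$ units on each of its edges. Its only nonzero response is the all-one vector. So hypergraph models are special cases of ours.

**Example 3.** Let $C_v(z)$ maximize $\varphi(x)=\sum_e\varphi_e(x(e))$, with all $\varphi_e$ concave, over the integer vectors satisfying $0\le x\le z$ and $Mx\le c$. Here $c\in\mathbb Z_+^r$, and $M$ is an integer matrix with $r\ge1$ rows and entries of absolute value at most $W\ge1$. The rows may express budgets or proportions. By adding a small linear term to $\varphi$, we make its values on $\mathcal B_v$ distinct.

Then every response has size at most $(2rW+1)^r$, whatever $|E_v|$ and $b$ are. To see this, let $x:=C_v(z)$ differ from $x':=C_v(z+\mathbf 1^e)$. The vector $(x'-x,\,-M(x'-x))$ is a sum of elements of the Graver basis of the matrix $(M\ \ \mathrm{Id})$, all lying in the same orthant as the sum. Each such element has $\ell_1$-norm at most $(2rW+1)^r$, by [11].

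Take a summand $(a,-Ma)$ with $a(e)>0$. Then $x+a$ is feasible for $z+\mathbf 1^e$, and $x'-a$ is feasible for $z$. Concavity gives
$$\varphi(x+a)+\varphi(x'-a)\ge\varphi(x')+\varphi(x).\tag{2.1}$$
Hence both vectors are optimal, and $x'-x=a$.

• **Stability.** A *plan* is a family $X=(x^v:v\in V)$ with $x^v\in\mathcal B_v$ and $C_v(x^v)=x^v$. Its *mismatch* on an edge $e=uv$ is $|x^u(e)-x^v(e)|$. A plan with no mismatch is the same thing as an acceptable vector $x\in\mathbb Z_+^E$, and is called a *partnership*.

**Definition 2.** A set $F\subseteq E$ is *interesting* for $v$ under $X$ if $C_v(z)\ne x^v$ for some $z\in\mathcal B_v$ with $z\ge x^v$ that agrees with $x^v$ outside $F$. A tree in $G$ with at least one edge *blocks* $X$ if its edge set is interesting for each of its vertices. A plan is *tree-stable* if no tree blocks it.

Blocking by trees goes back to Ostrovsky [22]; see also [17]. One-edge trees give the blocking edges of [18], so a tree-stable partnership is stable in the usual sense.

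Under (SUB) the two notions coincide. Indeed, by (CON) and (SUB), a set interesting for $v$ contains a single edge interesting for $v$. A tree has more vertices than edges, so a blocking tree has an edge interesting for both of its ends. Without (SUB), tree-stability is the stronger requirement. For instance, it prevents a firm from hiring a whole team of willing workers.

• **Hubs and items.** Fix a set $H\subseteq V$ of pairwise non-adjacent vertices whose CFs are as in Example 1. We call them *hubs*. Any such set may be chosen, including $H=\emptyset$. Let $E^0$ be the set of edges not incident to a hub. The elements of
$$I:=H\cup E^0$$
are called *items*. We put $n:=|I|$ and assume $n\ge1$. Let $\Delta\ge1$ be an upper bound on the sizes of the responses of all $v\in V-H$.

For $v\in V-H$ and $e\in E_v$, define an item $i(e)$ and a sign $\varepsilon_v(e)$ as follows.

- If $e$ joins $v$ to a hub $h$, then $i(e):=h$ and $\varepsilon_v(e):=1$.
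- If $e\in E^0$, then $i(e):=e$. The sign is $+1$ at one end of $e$, chosen arbitrarily, and $-1$ at the other.

For $x\in\mathbb Z^{E_v}$, put
$$A_vx:=\sum_{e\in E_v}\varepsilon_v(e)\,x(e)\,\mathbf 1^{i(e)}\in\mathbb Z^I .$$
Clearly $|A_vx|\le|x|$.

**Definition 3.** A *column for an item* $i$ is either $\mathbf 1^i$ or a vector $\varepsilon_v(e)A_vd$, where $v\in V-H$, $e\in E_v$, $i(e)=i$, and $d$ is a response of $v$ to $e$. A *response matrix* is an $I\times I$ matrix whose $i$-th column is a column for $i$, for each $i\in I$.

## 3 Reduction to a discrete vector field

We give each item one integer parameter that determines who is rationed and by how much. For hubs this is the familiar cutoff description of stability (see [2]). For edges it is rationing on one side only, as in Drèze [10]. Similar descriptions underlie the fixed point approach of Fleiner [13].

**3.1 Certificates of stability.**

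**Lemma 3.1.** *Let $z^v\in\mathcal B_v$, $v\in V$, be such that each edge $e=uv$ satisfies $z^u(e)=b(e)$ or $z^v(e)=b(e)$. Then the vectors $x^v:=C_v(z^v)$ form a tree-stable plan.*

**Proof.** By (CON), $C_v(z)=x^v$ whenever $x^v\le z\le z^v$. In particular, the $x^v$ form a plan. It also follows that if $F$ is interesting for $v$, then $z^v(e)<b(e)$ for some $e\in F\cap E_v$. By hypothesis, no edge has this property at both ends. So a blocking tree would have at least as many edges as vertices, which is impossible. $\square$

**3.2 The field.** Put $B(h):=\sum_{e\in E_h}b(e)$ for $h\in H$, and $B(e):=2b(e)$ for $e\in E^0$. For $p\in\mathbb Z^I$, define $\bar p$ by $\bar p(i):=\mathrm{med}(0,p(i),B(i))$. The vector $p$ determines *offers* $z^v\in\mathcal B_v$ to all $v\in V-H$.

- If $e=uv\in E^0$ and $\varepsilon_u(e)=1$, then
$$z^u(e):=\min\{\bar p(e),\,b(e)\},\qquad z^v(e):=\min\{2b(e)-\bar p(e),\,b(e)\}.$$
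- If $h\in H$ has edges $e_1,e_2,\ldots$, listed from best to worst, then $h$ offers its first $\bar p(h)$ units. That is, for $e_k=hv$,
$$z^v(e_k):=\mathrm{med}\Big(0,\ \bar p(h)-\sum_{j<k}b(e_j),\ b(e_k)\Big).$$

Extend the quotas $q$ of the hubs by zero to $E^0$, and define
$$g(p):=\sum_{v\in V-H}A_vC_v(z^v)-q+(p-\bar p)\in\mathbb Z^I .\tag{3.1}$$
This field has the following properties.

(3.2) The vectors $g(p)-p$ are bounded on $\mathbb Z^I$. Each increment $g(p+\mathbf 1^i)-g(p)$ is a column for $i$, and hence has size at most $\Delta$.

The first assertion is clear. For the second, increase $p(i)$ by one. If $\bar p$ does not change, the increment is $\mathbf 1^i$. Otherwise $p-\bar p$ does not change, and exactly one number $z^v(e)$ does. It has $i(e)=i$ and changes by $\varepsilon_v(e)$. So the increment is $\varepsilon_v(e)A_vd$ for a response $d$ of $v$ to $e$.

**Lemma 3.2.** *Let $p\in\mathbb Z^I$ and $\|g(p)\|\le K$. Then the quota of each hub can be changed by at most $K$ so that the resulting market has a tree-stable plan with no mismatch on $E-E^0$ and mismatch at most $K$ on each edge of $E^0$.*

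**Proof.** Put $x^v:=C_v(z^v)$ for $v\in V-H$.

Let $e=uv\in E^0$ with $\varepsilon_u(e)=1$. One of $z^u(e),z^v(e)$ equals $b(e)$, and
$$g(p)(e)=\big(x^u(e)-x^v(e)\big)+\big(p(e)-\bar p(e)\big).$$
If the second term is negative, then $z^u(e)=0$, so the first term is nonpositive. If the second term is positive, then $z^v(e)=0$, so the first is nonnegative. In all cases the mismatch on $e$ is at most $K$.

Now let $h\in H$. For each edge $e=hv$, put $x^h(e):=x^v(e)$. Define the new quota by
$$q'(h):=|x^h|+\max\{0,\ p(h)-B(h)\}.$$
If $p(h)\ge0$, then $q'(h)-q(h)=g(p)(h)$. If $p(h)<0$, then $x^h=0$, $q'(h)=0$ and $g(p)(h)<-q(h)$. In both cases $|q'(h)-q(h)|\le K$.

For $e=hv$, put $z^h(e):=x^h(e)$ if $z^v(e)=b(e)$, and $z^h(e):=b(e)$ otherwise. By Lemma 3.1, it remains to check that $h$, with quota $q'(h)$, chooses $x^h$ from $z^h$.

If all edges at $h$ are offered in full, then $z^h=x^h$ and $|x^h|\le q'(h)$, so this is clear. Otherwise $p(h)<B(h)$, whence $q'(h)=|x^h|$. Let $e_k$ be the best edge not offered in full. Then $z^h=x^h$ on the edges better than $e_k$, $z^h(e_k)\ge x^h(e_k)$, and $x^h=0$ on the worse edges. So the first $|x^h|$ units of $z^h$ form exactly $x^h$. $\square$

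**3.3 Interpolation.** Consider any $g:\mathbb Z^n\to\mathbb R^n$. We extend it to $\mathbb R^n$ affinely on each simplex of the standard (Freudenthal) triangulation. Such a simplex has vertices $p_0\in\mathbb Z^n$ and $p_k=p_{k-1}+\mathbf 1^{\pi(k)}$, $k=1,\ldots,n$, where $\pi$ is a permutation. The extension, also denoted by $g$, is continuous, and:

(3.3) on each simplex, the $i$-th column of the linear part of $g$ is an increment $g(p+\mathbf 1^i)-g(p)$ with $p\in\mathbb Z^n$.

Consequently, if all increments have size at most $\Delta$, then
$$|g(u)-g(u')|\le\Delta\,|u-u'|\qquad\text{for all } u,u'\in\mathbb R^n .\tag{3.4}$$
Also, a bound $\|g(u)-u\|\le R$ on $\mathbb Z^n$ remains valid on $\mathbb R^n$.

## 4 Nearly feasible stable solutions

**Theorem 4.1.** *Let $g:\mathbb Z^n\to\mathbb R^n$ be such that $g(p)-p$ is bounded and $|g(p+\mathbf 1^i)-g(p)|\le\Delta$ for all $p$ and $i$. Then some $p\in\mathbb Z^n$ satisfies*
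$$\|g(p)\|\le2\Delta\lceil\log_2(n+1)\rceil .$$

As in the partial coloring method of discrepancy theory, we round in stages that halve the number of fractional coordinates. But we do not round a given zero of $g$. We round all points at once, and at each stage we correct the *field* in the few coordinates where rounding changes it most. Brouwer's theorem is applied only at the end, to the corrected field. Since the corrections are sparse, a dimension count shows that at any zero of that field the rounding is complete.

Extend $g$ as in Sect. 3.3, and let $\|g(u)-u\|\le R$ for all $u$. Note that $\Delta>0$, since $g$ is unbounded. Put
$$N:=\lceil\log_2(n+1)\rceil,\qquad Q:=\{u\in\mathbb R^n:\ \|u\|\le R+Nn\Delta+\Delta\}.$$
Define $r_k:=2^k-1$ for $k\ge0$. Define $s_0:=0$, and $s_k:=2^{k-1}$ for $k\ge1$. Then
$$s_0+\cdots+s_k=r_k,\qquad r_{N-1}<n\le r_N .\tag{4.1}$$

**4.1 Two operators.** For $y\in\mathbb R^n$ and an integer $0\le s<n$, let $\tau$ be the $(s+1)$-th largest of the numbers $|y(i)|$. Define the *excess* $T_s(y)$ by
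$$T_s(y)(i):=y(i)-\mathrm{med}(-\tau,y(i),\tau).$$
The map $T_s$ is Lipschitz, and:

(4.2) $T_s(y)$ has at most $s$ nonzero entries, $\|T_s(y)\|\le\|y\|$, and $\|y-T_s(y)\|=\tau\le|y|/(s+1)$.

Next, let $0<\eta<1/4$, and let $c\in\mathbb R^n$ have all entries within $2^{-N-1}$ of $1/2$. The *partial rounding* $\kappa_{c,\eta}:\mathbb R^n\to\mathbb R^n$ acts on each coordinate separately. Let the $j$-th coordinate be $m+\theta$ with $m\in\mathbb Z$ and $0\le\theta\le1$. It is sent to $m$ if $\theta\le c(j)-\eta$, and to $m+1$ if $\theta\ge c(j)+\eta$. In between we interpolate linearly. This map is Lipschitz, and:

(4.3) integer coordinates stay fixed; each coordinate moves by at most $\frac12+2^{-N-1}$; and the $j$-th coordinate becomes an integer unless it lies within $\eta$ of $c(j)+\mathbb Z$.

**4.2 Correcting the field.** We construct Lipschitz maps $\rho_k,f_k:\mathbb R^n\to\mathbb R^n$ for $k=N,N-1,\ldots,0$. Start with $\rho_N(u):=u$ and $f_N:=g$.

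Let $k<N$. Suppose that $\rho_{k+1}$ and $f_{k+1}$ are constructed, along with positive numbers $\eta_l$ for $k<l<N$. We choose $a_k,c_k\in\mathbb R^n$ and $0<\eta_k<1/4$ so that $c_k$ is as in Sect. 4.1,
$$\|a_k\|\le\tfrac1N\min\{\Delta,\eta_{k+1},\ldots,\eta_{N-1}\},\tag{4.4}$$
and the following holds.

(4.5) Let $u\in Q$. If at least $n-r_k$ entries of $f_{k+1}(u)-a_k$ have absolute value at most $\eta_k$, then there are at most $r_k$ indices $j$ for which $\rho_{k+1}(u)(j)$ lies within $\eta_k$ of $c_k(j)+\mathbb Z$.

To see that this is possible, take index sets $S,S'$ with $|S|=n-r_k$ and $|S'|=r_k+1$. The map
$$u\mapsto\big(f_{k+1}(u)|_S,\ \rho_{k+1}(u)|_{S'}\big)$$
is a Lipschitz map from $\mathbb R^n$ to $\mathbb R^{n+1}$. So the image of $Q$ is a compact set of measure zero. Let $Y_{S,S'}$ be the union of its translates by the vectors of $\{0\}\times\mathbb Z^{S'}$. This union is locally finite, so $Y_{S,S'}$ is closed and has measure zero.

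There are finitely many pairs $S,S'$. Hence almost every $(a,c)\in\mathbb R^{2n}$ satisfies $(a|_S,c|_{S'})\notin Y_{S,S'}$ for all of them. Choose such a point $(a_k,c_k)$ in the required ranges. Then take $\eta_k<1/4$ positive and smaller than all the distances, in the norm $\|\cdot\|$, from $(a_k|_S,c_k|_{S'})$ to $Y_{S,S'}$. This gives (4.5).

Now define
$$
\begin{aligned}
\rho_k(u)&:=\kappa_{c_k,\eta_k}(\rho_{k+1}(u)),\\
y_k(u)&:=g(\rho_k(u))-g(\rho_{k+1}(u)),\\
f_k(u)&:=f_{k+1}(u)-a_k+T_{s_k}(y_k(u)).
\end{aligned}\tag{4.6}
$$
These maps are Lipschitz, so the construction can continue.

**4.3 Proof of Theorem 4.1.** By (3.4) and (4.3), $|y_k(u)|\le n\Delta$ for all $u$ and $k$. Together with (4.2) and (4.4), this gives
$$\|f_0(u)-u\|\le R+Nn\Delta+\Delta .$$
So the continuous map $u\mapsto u-f_0(u)$ sends $Q$ into itself. By Brouwer's theorem there is $u\in Q$ with $f_0(u)=0$. Fix this $u$, and abbreviate $y_k(u)$ to $y_k$. We claim:

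(4.7) for $k=0,\ldots,N$, the point $\rho_k(u)$ has at most $r_k$ non-integer coordinates.

For $k=N$ this follows from $n\le r_N$. For $k<N$, the last formula in (4.6) and the equality $f_0(u)=0$ give
$$f_{k+1}(u)-a_k=\sum_{l<k}a_l-\sum_{l\le k}T_{s_l}(y_l).$$
By (4.4), all entries of the first sum have absolute value at most $\eta_k$. By (4.1) and (4.2), the second sum has at most $r_k$ nonzero entries. Thus the hypothesis of (4.5) holds, and (4.7) follows from (4.3).

Since $r_0=0$, the point $p:=\rho_0(u)$ is integral. It remains to estimate $g(p)$.

In passing from $\rho_{k+1}(u)$ to $\rho_k(u)$, only non-integer coordinates move. So (3.4), (4.3) and (4.7) give, for $k<N$,
$$|y_k|\le\Delta\,(2^{k+1}-1)\big(\tfrac12+2^{-N-1}\big)\le2^k\Delta .$$
By (4.2), $\|y_k-T_{s_k}(y_k)\|\le2^k\Delta/(s_k+1)$. This is at most $\Delta$ for $k=0$, and at most $2\Delta$ for $k\ge1$.

Finally, (4.6) gives
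$$g(p)=g(u)+\sum_{k<N}y_k,\qquad 0=f_0(u)=g(u)+\sum_{k<N}\big(T_{s_k}(y_k)-a_k\big).$$
Subtracting and using (4.4), we obtain
$$\|g(p)\|\le\sum_{k<N}\|y_k-T_{s_k}(y_k)\|+\sum_{k<N}\|a_k\|\le\big(\Delta+2\Delta(N-1)\big)+\Delta=2\Delta N.\qquad\square$$

**4.4 Application to stability.** By (3.2), Theorem 4.1 applies to the field (3.1). Lemma 3.2 then gives our main result.

**Theorem 4.2.** *Let $G,b$ be arbitrary, let all CFs be consistent, and let $H,n,\Delta$ be as in Sect. 2. Put $K:=2\Delta\lceil\log_2(n+1)\rceil$. Then the quota of each hub can be changed by at most $K$ so that there is a tree-stable plan with no mismatch at the hubs and mismatch at most $K$ on every other edge. In particular:*

*(i) every market has a tree-stable plan with mismatch at most $2\Delta\lceil\log_2(|E|+1)\rceil$ on each edge (take $H=\emptyset$);*

*(ii) if every edge meets a hub, then a tree-stable partnership exists after each quota is changed by at most $2\Delta\lceil\log_2(|H|+1)\rceil$.*

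In case (ii), no set of new units at all can be accepted by all the parties involved. For then each new edge would be interesting for its hub, by (SUB), and the star of new edges at some non-hub would block.

For agents as in Example 3 with fixed $r$ and $W$, the change in (ii) is $O(\log|H|)$, and all their constraints $Mx\le c$ hold exactly.

**Remark 1.** The linear dependence on $\Delta$ is necessary. Take hubs $h_1,h_2,h_3$ and agents $v_1,v_2,v_3$, with indices modulo 3. Join $v_i$ to $h_i$ and $h_{i+1}$ by edges of capacity $k$. Let $v_i$ take all $2k$ units if all are offered, and nothing otherwise. Thus $\Delta=2k$. Let $h_i$ prefer $v_i$ to $v_{i-1}$.

If all quotas lie between $k$ and $2k-1$, a partnership serves at most one agent. If it serves $v_i$, the star at $v_{i+1}$ blocks. If it serves nobody, the star at any agent blocks. So, starting from the quotas $\lfloor3k/2\rfloor$, some quota must change by at least $k/2=\Delta/4$.

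## 5 The unimodular case

**5.1 Sufficiency.**

**Theorem 5.1.** *Let all CFs be consistent. If every response matrix has determinant at most $1$, then a tree-stable partnership exists. In particular, this is so if the vectors $A_vd$, over all $v\in V-H$ and all responses $d$ of $v$, form a totally unimodular matrix.*

**Proof.** Extend the field (3.1) as in Sect. 3.3. Take an integer $R$ with $\|g(u)-u\|\le R$ for all $u$, and let $Q:=\{u:\|u\|\le R+2\}$. This cube is a union of finitely many simplices.

If $\|y\|\le1$, the linear homotopy between $g$ and the identity avoids $y$ on the boundary of $Q$. So the Brouwer degree of $g$ on $Q$ at $y$ is 1. Almost every such $y$ lies outside the images of the lower-dimensional simplices and of the simplices on which $g$ is singular. For these $y$, the degree is the sum of the signs of the Jacobian determinants at the preimages. Hence $y$ belongs to the image of a simplex on which the determinant is positive.

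The union of the images of such simplices is closed, so it contains $0$. Thus there is a simplex $\sigma$, with a vertex $p_0$, such that
$$g(u)=g(p_0)+M(u-p_0)\ \text{ on }\sigma,\qquad \det M>0,\qquad g(p)=0\ \text{ for some }p\in\sigma .$$
By (3.2) and (3.3), $M$ is a response matrix. It is integral, so $\det M=1$. Therefore $p=p_0-M^{-1}g(p_0)$ is integral. Now apply Lemma 3.2 with $K=0$.

The last assertion follows because total unimodularity is preserved by adding unit columns and by repeating or negating columns. $\square$

**Remark 2.** Suppose that $H=\emptyset$ and that all CFs obey (SUB) and (MON), as in [18]. By Example 1, a nonzero column for $e$ is either $\mathbf 1^e$ or $\mathbf 1^e-\varepsilon_v(e)\varepsilon_v(e')\mathbf 1^{e'}$. In the latter case, say that $e$ *displaces* $e'$ at $v$.

The determinant of a response matrix without zero columns is a product over the cyclic sequences $e_1,\ldots,e_k$ in which each $e_j$ displaces $e_{j+1}$, at a vertex $v_j$. Such a sequence contributes the factor
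$$1-\prod_j\varepsilon_{v_{j-1}}(e_j)\,\varepsilon_{v_j}(e_j)=1-(-1)^\ell,$$
where $\ell$ is the number of $j$ with $v_{j-1}\ne v_j$. These $\ell$ edges form an edge-simple cycle in $G$. So the determinant can exceed 1 only through odd edge-simple cycles, which is the form of the obstacles in [18]. In a bipartite graph it is always 0 or 1.

The theorem of [6] on unimodular hypergraphs is the case in which all non-hubs are as in Example 2. Huang's theorem [15] follows by taking the workers as hubs, because responses are among the differences that he considers. Restricting attention to responses matters. A firm that accepts everyone has only unit responses, while its differences of choices include all nonzero $0,1$ vectors.

Here is a market with large bundles and with both complements and substitutes. Let $T$ be an oriented tree, thought of as a pipeline system. Each arc of $T$ is a hub, with its own quota and its own ranking of the shippers. Each shipper is joined to each hub by one edge, so its bundle $x$ is a flow in $T$. It maximizes $\sum_w\varphi_w(\partial x(w))$, where $\partial x(w)$ is the net inflow at the node $w$ and the $\varphi_w$ are its own concave functions. Ties are broken by a small linear term.

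**Corollary 5.2.** *Every such market has a tree-stable partnership.*

**Proof.** Let $x'-x$ be a nonzero response to an arc $e$. By flow decomposition, it is a sum of signed incidence vectors $a$ of paths in $T$ such that $a$ agrees in sign with $x'-x$, and $\partial a$ agrees in sign with $\partial(x'-x)$. Choose a summand with $a(e)>0$. Inequality (2.1) holds again and gives $x'-x=a$.

The signed incidence vectors of paths in an oriented tree form a network matrix, which is totally unimodular [23, Sect. 19.3]. Apply Theorem 5.1. $\square$

**5.2 Necessity.** Fix a finite set $H$ and a family $\mathcal C$ of consistent CFs on $\{0,1\}^H$. We identify $0,1$ vectors with sets. A *$\mathcal C$-market* has unit capacities and hub set $H$, with arbitrary linear orders and quotas. Each other vertex is of one of two kinds:

- it is joined to each hub by one edge and has a CF from $\mathcal C$; or
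- it is a *single*: it has just one edge, leading to a hub, and it accepts that edge.

**Definition 4.** The family $\mathcal C$ is *reversible* if, for every response $d$ of a member of $\mathcal C$ and every $i$ with $d(i)\ne0$, the vector $d(i)\,d$ is a response to $i$ of some member of $\mathcal C$.

In other words, an exchange can be triggered by any item taking part in it. For example, fix several collections of bundles, each containing $\emptyset$. Let $\mathcal C$ consist of all CFs that choose the best available bundle from one of these collections, under an arbitrary ranking of that collection. This family is reversible. Indeed, for $i\in S-S'$, rank $S$ first and $S'$ second, and add $i$ to the offer $(S\cup S')-\{i\}$.

**Theorem 5.3.** *Let $\mathcal C$ be reversible. Every $\mathcal C$-market has a tree-stable partnership if and only if the responses of the members of $\mathcal C$ form a totally unimodular matrix.*

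**Proof.** The "if" part follows from Theorem 5.1.

Conversely, suppose there are responses $d_1,\ldots,d_k$ and a set $J\subseteq H$ of size $k$ such that the matrix $M=(d_j(i))_{i\in J,\,1\le j\le k}$ has $|\det M|\ge2$. Its entries are $0,\pm1$. Choose a unit vector $w\in\mathbb Z^J$ outside the lattice $M\mathbb Z^k$, and extend it by zero to $H$. We construct a market in which stability forces $w$ to lie in this lattice.

*The market.* For each pair $(i,j)$ with $M_{ij}\ne0$, reversibility gives $C_{ij}\in\mathcal C$ and $z_{ij}\in\{0,1\}^H$ with $z_{ij}(i)=0$ and
$$C_{ij}(z_{ij}+\mathbf 1^i)-C_{ij}(z_{ij})=M_{ij}\,d_j .\tag{5.1}$$
Let $L$ be a large integer. For each such pair take $2L$ agents with the CF $C_{ij}$, called *probes of type $(i,j)$*. Let $P$ be the total number of probes, and put
$$y:=L\sum_{(i,j)}\big(C_{ij}(z_{ij}+\mathbf 1^i)+C_{ij}(z_{ij})\big).$$
Then $0\le y(h)\le P$ for each hub $h$. Give $h$ the quota $q(h):=P+1+y(h)+w(h)$, and attach $2P+3$ singles to it. The hub $h$ ranks its neighbors in five classes, from best to worst:

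1. the probes whose type $(i,j)$ has $z_{ij}(h)=1$;
2. $P+1$ singles;
3. the probes of the types $(h,j)$, arranged in $2L$ consecutive *rounds*, each containing one probe of each such type;
4. the other $P+2$ singles;
5. the remaining probes.

Class 3 is nonempty exactly when $h\in J$.

*Consequences of stability.* Suppose that a tree-stable partnership exists. Each hub $h$ has more than $q(h)$ singles, so it fills its quota; otherwise an unserved single would block. Call the worst neighbor served by $h$ its *cutoff*. Every single ranked above the cutoff is served, for the same reason. Since $P<q(h)<2P+3$, the cutoff lies in class 2, 3 or 4.

For a probe $v$, let $z^v$ be the set of hubs that rank $v$ at or above their cutoffs. This set contains the bundle $x^v$ of $v$. Moreover $C_v(z^v)=x^v$, since otherwise the star joining $v$ to the hubs in $z^v-x^v$ would block. If $v$ has type $(i,j)$, the positions of the cutoffs imply that $z^v$ is $z_{ij}$ or $z_{ij}+\mathbf 1^i$.

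Let $L+m_{ij}$ probes of type $(i,j)$ have $z^v=z_{ij}+\mathbf 1^i$. For $i\in J$, let $L+t(i)$ be the number of rounds lying entirely at or above the cutoff of $i$. Then $m_{ij}\in\{t(i),t(i)+1\}$.

By (5.1), the probes together receive $y+\sum_j\lambda(j)d_j$, where $\lambda(j):=\sum_iM_{ij}m_{ij}$, the sum being over $i$ with $M_{ij}\ne0$. Thus $\lambda\in\mathbb Z^k$, and
$$\lambda=M^{\top}t+\theta\qquad\text{with }\|\theta\|\le k .$$
Let $P+1+\sigma(i)$ be the number of singles served by $i\in J$. Since all quotas are filled,
$$M\lambda+\sigma=w\qquad\text{on } J.\tag{5.2}$$

*The contradiction.* If $\sigma(i)<0$, the cutoff of $i$ is in class 2, so $t(i)=-L$. If $\sigma(i)>0$, it is in class 4, so $t(i)=L$. Hence $t^{\top}\sigma\ge0$. Multiplying (5.2) by $t^{\top}$ gives
$$t^{\top}MM^{\top}t\le t^{\top}(w-M\theta)\le(k^2+1)\,|t| .$$
The matrix $MM^{\top}$ is positive definite, so $\|t\|$ is bounded by a constant depending only on $M$. Choose $L$ larger than this constant. Then $\sigma=0$, and (5.2) gives $w\in M\mathbb Z^k$, a contradiction. $\square$

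Reversibility cannot be omitted. Substitutable CFs admit stable solutions in every two-sided market [1]. Without (MON), their responses may include $(1,-1,-1)$ and $(0,1,-1)$, which give a minor equal to 2.

## 6 Concluding remarks

**I.** Theorem 4.1 can be stated as a fixed point theorem. Let $f$ map a finite box of $\mathbb Z^n$ into itself, with $|f(p)-f(p')|\le L|p-p'|$. Then some point of the box satisfies
$$\|f(p)-p\|\le2(L+1)\lceil\log_2(n+1)\rceil .$$
To see this, apply the theorem to $g(p):=p-f(\bar p)$, where $\bar p$ is the point of the box nearest to $p$, and note that $\|\bar p-f(\bar p)\|\le\|g(p)\|$.

**II.** We do not know whether the logarithm in Theorems 4.1 and 4.2 can be removed. It is unnecessary for rounding linear maps [5]. In the models of [18] and [20], the constant bounds proved there are better than ours.

**III.** Our proofs establish existence and do not give efficient algorithms. For Theorem 5.1 such an algorithm is unlikely: Csáji [8] has shown that finding a stable matching in a unimodular hypergraph is PPAD-complete, and this is a special case by Example 2.
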